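\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\DeclareMathOperator{\med}{med}

\title{Mutual Independence Under Nonlinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a nonlinear expectation, independence has a direction. Hu and Li determined when it runs both ways for sublinear expectations. We solve the problem for all convex expectations and, under a mild tail condition, for all monotone and cash-additive ones. Independence between two nondegenerate random vectors is mutual exactly when both distributions are linear, both are entropic with the same parameter, both are penalized maxima, or both are penalized minima. The proof rests on a tree representation that lists every event on which an expectation over finitely many states can be conditioned, without strict monotonicity. We also find all the orders in which a sequence is independent, and we solve the consistent aggregation problem under constant returns to scale, fixed proportions included.
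\end{abstract}

\section{Introduction}

When the probability law of a risk is unknown, its expectation is often replaced by a nonlinear functional: a worst case over priors, a penalized worst case, or a compromise between the worst and best cases. The limit theory of such functionals is built on the notion of independence in \citet{Peng}. A random vector $Y$ is independent of $X$ if every payoff $\varphi(X,Y)$ is evaluated first over $Y$, with $X$ frozen, and then over $X$. This relation is not symmetric.

A matching game shows why. Let $X$ be a fair coin, evaluated by its average. Let $Y$ be a coin about which nothing is known, evaluated by the larger of the two losses. The loss is $1$ if the coins match and $0$ otherwise. If $Y$ is independent of $X$, the evaluation is an average of maxima and equals $1$. If $X$ is independent of $Y$, it is a maximum of averages and equals $1/2$. No expectation makes each of these coins independent of the other.

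For which distributions can independence be mutual? Equivalently, which nonlinear functionals obey Fubini's theorem? The question arises whenever observations have no natural order, as in a cross section or a random field. \citet{Hu} and \citet{HuLi} answer it for sublinear expectations: Apart from constants, both distributions must be linear or both must be maxima over closed sets. Their proof uses positive homogeneity and subadditivity, and their list is incomplete without these assumptions. To our knowledge, the problem has remained open for convex expectations, and also for nonconvex ones.

We solve it for functionals that are monotone and cash additive. The nondegenerate solutions form one scale, indexed by $\theta\in[-\infty,\infty]$. It consists of the entropic functionals $\theta^{-1}\log\int e^{\theta u}\,d\mu$, with linear expectations at $\theta=0$ and penalized maxima and minima at the two ends. Independence is mutual if and only if the two distributions occupy the same point of this scale.

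Our approach comes from \citet{KZ}, who study preferences over multidimensional lotteries with known probabilities. They treat conditional evaluation as a directed relation among dimensions. When conditioning is possible in both directions, the dimensions merge into a cluster that is evaluated by a single expectation, and the clusters are arranged in a rooted tree. Mutual independence is also a statement about conditioning in both directions. We show that it too forces a cluster, and we determine what a cluster can be when no probabilities are given.

Two obstacles stand in the way. The first is strict monotonicity, which \citet{KZ} assume and which fails for a maximum, a quantile, or a worst case over mutually singular priors. We prove a tree representation that does without it. Its main step shows that when two conditioning events overlap, a single flat piece forces the evaluation of the three resulting parts to be a penalized maximum or minimum everywhere. The second obstacle is that independence is tested on Lipschitz payoffs, so bets on events are not available. We construct two-state limits of a distribution, called \emph{cuts}, and show that Fubini's identity survives the passage to the limit.

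Two further results follow. A sequence that is independent in one order splits into consecutive clusters, and it remains independent precisely under permutations within clusters. In production theory, consistent aggregation under constant returns to scale admits only CES, Cobb--Douglas, Leontief, and maximum technologies.

\subsection{Related Literature}

The closest work is \citet{Hu} and \citet{HuLi}; see \citet{LiPeng} for its role in the theory of random fields. Their proof extracts from one distribution a function of one variable that commutes with the other distribution, and then iterates it. Our cuts are a two-variable counterpart of that function. Their argument needs only product payoffs, whereas ours uses the full definition of independence.

Fubini's theorem has been examined within other classes of functionals. \citet{Ghirardato} studies Choquet integrals and restricts the payoffs. \citet{Grubb} shows that the theorem generally fails for quasi-states. For lattice norms, the Kolmogorov--Nagumo theorem on mixed norms singles out $L^p$ norms and norms of maximum type \citep[see][]{BBS}. After taking logarithms, these correspond to the part $\theta\geqslant1$ of our scale. We assume no triangle inequality.

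On finite sets, our identity is the generalized bisymmetry equation, which goes back to \citet{Nataf}. \citet{AczelMaksa} and \citet{Maksa} solve it under injectivity or strict monotonicity. Related aggregation theorems appear in \citet{GTV}, \citet{MonginPivato}, and \citet{Zuber}. Without strict monotonicity, solutions are known for symmetric means \citep{FodorMarichal} and for lattice polynomials \citep{BCKLS}. We impose neither symmetry nor a functional form.

The strictly increasing case of our tree representation follows from \citet{Gorman}, whose theorem we use. \citet{Mak} and \citet{SegalSobel} study weaker forms of separability, and the latter obtain minima, maxima, and sums for symmetric preferences. \citet{BirnbaumEsary} treat Boolean functions. Building a tree from the sets that overlap no others is a standard device \citep{CHM}. What we add is the solution of the nonstrict case under cash additivity.

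Entropic functionals also arise from law invariance together with time consistency \citep{KS,Follmer,BPS}. Those results start from a reference probability. Here there is none, and the penalized maxima in our list are generally not law invariant.

Section \ref{s:setup} fixes the setting, and Section \ref{s:main} characterizes mutual independence. Section \ref{s:tree} gives the tree representation. Section \ref{s:special} covers special cases and sequences, Section \ref{s:app} treats aggregation, and Section \ref{s:end} concludes. All proofs are in the Appendix.

\section{Setup and Representation}\label{s:setup}

Let $S$ and $T$ be nonempty closed subsets of Euclidean spaces, possibly finite. Write $L(S)$ for the bounded Lipschitz functions on $S$ and $\|\cdot\|$ for the supremum norm. A number also stands for the corresponding constant function.

\medskip
\textbf{Distributions.} A map $F:L(S)\to\R$ is \emph{monetary} if it is nondecreasing and cash additive, that is, $F(u+c)=F(u)+c$ for all $c\in\R$. Every monetary map satisfies $|F(u)-F(v)|\leqslant\|u-v\|$. It is a \emph{distribution} if also $F(0)=0$, and a \emph{point mass} if $F(u)=u(x)$ for some fixed $x$. It is \emph{regular} if $F(u_n)\to F(u)$ whenever $(u_n)$ is uniformly bounded and converges to $u$ uniformly on bounded sets. Regularity only restricts the tails, and it always holds when $S$ is compact.

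\medskip
\textbf{Independence.} Let $\mathcal H$ be a vector lattice of random variables that contains the constants and all bounded Lipschitz functions of finitely many of its elements. An \emph{expectation} is a nondecreasing and cash-additive map $\E:\mathcal H\to\R$ with $\E[0]=0$. A vector $X$ with components in $\mathcal H$ has the distribution $F(u)=\E[u(X)]$. We call $X$ \emph{nondegenerate} if $F$ is not a point mass. Let $Y$ have distribution $G$. Following \citet{Peng}, $Y$ is \emph{independent of} $X$ if
\[
\E[\varphi(X,Y)]=F_xG_y\,\varphi(x,y)\qquad\text{for all }\varphi\in L(S\times T),
\]
where a subscript names the variable on which a map acts.

\begin{defn}
Monetary maps $F$ and $G$ commute if $F_xG_y\,\varphi=G_yF_x\,\varphi$ for all $\varphi\in L(S\times T)$.
\end{defn}

If $Y$ is independent of $X$, then $X$ is independent of $Y$ exactly when their distributions commute. The following families will turn out to be the solutions.

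\begin{defn}
A distribution $F$ has type $\theta\in[-\infty,\infty]$ if
\[
F(u)=\begin{cases}
\sup_x\,[u(x)-I(x)] & \text{for }\theta=+\infty,\\
\theta^{-1}\log\int e^{\theta u}\,d\mu & \text{for }0<|\theta|<\infty,\\
\int u\,d\mu & \text{for }\theta=0,\\
\inf_x\,[u(x)+I(x)] & \text{for }\theta=-\infty,
\end{cases}
\]
for some Borel probability measure $\mu$ or some penalty $I:S\to[0,\infty]$.
\end{defn}

\textbf{Aggregators.} On finite sets we use the same families up to an additive constant. For $0<|\theta|<\infty$, put $s\oplus t=\theta^{-1}\log(e^{\theta s}+e^{\theta t})$. Let $\oplus$ be the maximum for $\theta=+\infty$ and the minimum for $\theta=-\infty$. A \emph{$\theta$-aggregator} is a function on $\R^n$ of the form
\[
(v_1+a_1)\oplus\dots\oplus(v_n+a_n)\quad\text{if }\theta\neq0,\qquad
a+\sum_i p_iv_i\quad\text{if }\theta=0,
\]
where $a$ and the $a_i$ are real and the $p_i$ are positive and sum to one.

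We use three elementary properties without comment. Setting variables equal, or substituting $\theta$-aggregators for variables, preserves the class. Any block of variables can be aggregated first, and both stages are then $\theta$-aggregators. Finally, an aggregator of two or more variables determines $\theta$.\footnote{Reduce to two variables and let $m(t)$ be the value at $(0,t)$. If $\theta$ is finite, then $\log(m'/(1-m'))$ is affine with slope $\theta$. Otherwise $m$ has a kink, which is convex for $+\infty$ and concave for $-\infty$.}

\section{Characterization of Mutual Independence}\label{s:main}

Our main result lists all commuting pairs.

\begin{theorem}\label{t:main}
Two regular distributions commute if and only if one of them is a point mass or both have the same type $\theta\in[-\infty,\infty]$. A regular distribution other than a point mass has at most one type.
\end{theorem}

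Thus, independence between nondegenerate vectors with regular distributions is mutual exactly when they share a type. Their measures or penalties may be unrelated. A distribution with no type commutes only with point masses, and so does not commute with a copy of itself. In the matching game, the two coins have types $0$ and $+\infty$.

Cash additivity cannot simply be dropped from the theorem.

\begin{example}\label{e:median}
Let $f(s,t)=\med(s,0,t)$, one of the means in \citet{FodorMarichal}. It is continuous and nondecreasing, and $f(c,c)=c$. Applying it twice to a $2\times2$ array, in either order, gives the point closest to $0$ between the smallest and largest entries. Yet $f$ is the maximum on negative numbers and the minimum on positive numbers. No increasing change of scale gives it a type.
\end{example}

The proof of Theorem \ref{t:main} splits each of $S$ and $T$ into two parts. This produces a distribution on four states that can be conditioned on rows and also on columns. The next section shows that such a distribution is a single cluster.

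\section{Conditioning Without Strict Monotonicity}\label{s:tree}

Let $F$ be a distribution on a finite set $\Omega$. A state is \emph{null} if $F$ does not depend on its coordinate. Null states can be deleted, so we assume that there are none. This is much weaker than strict monotonicity, since a state need only matter for some payoff. Write $v_A$ for the restriction of $v\in\R^\Omega$ to $A$.

\begin{defn}
A nonempty event $A\subseteq\Omega$ is conditionable if there is a distribution $F_A$ on $A$ such that replacing $v_A$ by the constant $F_A(v_A)$ never changes $F(v)$.
\end{defn}

The distribution $F$ satisfies the tower property for a partition exactly when each cell is conditionable. The singletons and $\Omega$ are always conditionable, and we call them \emph{trivial}.

A \emph{tree representation} of $F$ is a rooted tree of events with the following properties. The root is $\Omega$ and the leaves are the singletons. Each vertex $A$ other than a leaf is partitioned by its two or more children and carries a distribution $M^A$ on them. Applying these distributions from the leaves to the root yields $F(v)$. We call $A$ a \emph{cluster of type $\theta$} if $M^A$ is a $\theta$-aggregator.

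\begin{defn}
A tree representation is reduced if (i) every vertex $A$ for which $M^A$ has a nontrivial conditionable set is a cluster, and (ii) no cluster has a child that is a cluster of the same type.
\end{defn}

\begin{theorem}\label{t:tree}
A distribution on a finite set with no null state has exactly one reduced tree representation. An event is conditionable if and only if it is a vertex of this tree or a nonempty union of children of one cluster.
\end{theorem}

The tree therefore lists every filtration for which $F$ is time consistent. Within a cluster, information about the children may arrive in any order. At any other vertex, it must arrive all at once.

\begin{example}
Let $F(v)=\max\{(v_1+v_2)/2,\ \med(v_3,v_4,v_5)-1,\ v_6\}$. The root is a cluster of type $+\infty$, and its child $\{1,2\}$ is a cluster of type $0$. The median has no conditionable pair, because $\med(0,1,z)$ depends on $z$ while $\med(r,r,z)$ does not. The representation is thus reduced. The event $\{1,2,6\}$ is conditionable, but $\{1,6\}$ is not.
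\end{example}

On a product space, conditioning in every direction collapses the tree.

\begin{corollary}\label{c:product}
Let $\Omega=\Omega_1\times\dots\times\Omega_N$, where $N\geqslant2$ and each factor is finite with at least two points. If $F$ has no null state and every event $\{\omega_i=s\}$ is conditionable, then $F$ is a $\theta$-aggregator for some $\theta$.
\end{corollary}

For an exchangeable distribution, it is enough to check the first coordinate. The conflict between symmetry and dynamic consistency studied by \citet{EpsteinSeo} thus leaves only $\theta$-aggregators in this setting. The next corollary is the form needed for Theorem \ref{t:main}.

\begin{corollary}\label{c:array}
Let $m,n\geqslant2$. Let $f,f_1,\dots,f_n$ on $\R^m$ and $g,g_1,\dots,g_m$ on $\R^n$ be monetary, each depending on all its variables. Suppose that for every $m\times n$ array $v$,
\begin{equation}\label{q:array}
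f\big(g_1(v_{1\cdot}),\dots,g_m(v_{m\cdot})\big)=g\big(f_1(v_{\cdot1}),\dots,f_n(v_{\cdot n})\big).
\end{equation}
Then all these functions, and the common value in \eqref{q:array}, are $\theta$-aggregators for one $\theta$.
\end{corollary}

\section{Special Cases and Sequences}\label{s:special}

A \emph{convex expectation} is a nondecreasing convex map $\E:\mathcal H\to\R$ with $\E[c]=c$ for all constants. For this class, Theorem \ref{t:main} needs no side condition.

\begin{corollary}\label{c:convex}
Let $X$ and $Y$ be nondegenerate, and let $Y$ be independent of $X$.
\begin{enumerate}
\item Under a convex expectation, $X$ is independent of $Y$ if and only if the two distributions have a common type $\theta\in[0,\infty]$.
\item If the distributions are regular and positively homogeneous, then $X$ is independent of $Y$ if and only if both are linear, both are suprema over closed sets, or both are infima over closed sets.
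\end{enumerate}
\end{corollary}

A sublinear expectation falls under both parts, which gives the classification of \citet{HuLi}.

We next consider several vectors. The sequence $X_1,\dots,X_N$ is \emph{independent} if each $X_j$ is independent of $(X_1,\dots,X_{j-1})$. Divide the indices into \emph{clusters}: the maximal runs of consecutive indices whose distributions share a type, with each index that has no type standing alone.

\begin{theorem}\label{t:sequence}
Let $X_1,\dots,X_N$ be an independent sequence of nondegenerate vectors with regular distributions, and let $\pi$ be a permutation. Then $X_{\pi(1)},\dots,X_{\pi(N)}$ is independent if and only if $\pi$ maps every cluster onto itself.
\end{theorem}

The joint distribution thus reveals the order of the clusters and nothing about the order within them. This chain of clusters is the counterpart of the generalized recursive representation in \citet{KZ}.

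\section{Consistent Aggregation with Fixed Proportions}\label{s:app}

Suppose that firm $i\in\{1,\dots,m\}$ uses the amount $x_{ij}>0$ of input $j\in\{1,\dots,n\}$, where $m,n\geqslant2$. Aggregate output can be computed in two ways. One applies each firm's production function $P_i$ and then an output index $Q$. The other applies an index $Q_j$ to each input and then an aggregate production function $P$. Aggregation is \emph{consistent} if
\begin{equation}\label{q:agg}
Q\big(P_1(x_{1\cdot}),\dots,P_m(x_{m\cdot})\big)=P\big(Q_1(x_{\cdot1}),\dots,Q_n(x_{\cdot n})\big)\quad\text{for all }x.
\end{equation}
The classical solutions assume strict monotonicity, which excludes every technology in which an input can be in surplus. Under constant returns to scale, that assumption can be removed.

\begin{proposition}\label{p:agg}
Let the functions in \eqref{q:agg} be positive, nondecreasing, homogeneous of degree one, and dependent on all their variables. If aggregation is consistent, then aggregate output is one of
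\[
\Big(\sum_{i,j}b_{ij}x_{ij}^{\theta}\Big)^{1/\theta},\qquad
b\prod_{i,j}x_{ij}^{p_{ij}},\qquad
\min_{i,j}b_{ij}x_{ij},\qquad
\max_{i,j}b_{ij}x_{ij},
\]
where $\theta\neq0$, all coefficients are positive, and $\sum p_{ij}=1$. All the functions in \eqref{q:agg} then have the same form, with the same $\theta$. Conversely, each of the four forms can be computed in both ways.
\end{proposition}

In particular, if any firm has a region where some input adds nothing, then every firm is Leontief or every firm is of the maximum form.

\section{Conclusion}\label{s:end}

Conditioning in both directions forces joint evaluation even when probabilities are absent and monotonicity is weak. For cash-additive expectations, joint evaluation is governed by one parameter, and this parameter decides whether independence is mutual. It also describes the admissible orders of an independent sequence and the technologies that aggregate consistently.

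We do not classify functionals that preserve constants without being cash additive. Example \ref{e:median} shows that their behavior can change with the payoff level, so a classification would have to describe how different levels fit together.

\appendix
\section{Proofs}

\subsection{Proofs in Section \ref{s:tree}}

Let $F$ be a distribution on a finite set $\Omega$ with no null state. For $v\in\R^A$, let $F(v,\cdot)$ be the resulting function of the remaining coordinates. Write $v\approx v'$ if $F(v,\cdot)=F(v',\cdot)$. By cash additivity, $v\approx v'$ implies $v+c\approx v'+c$. Two sets \emph{overlap} if they intersect and neither contains the other.

\medskip
\textit{Step 1: Preliminary facts.}

\begin{lemma}\label{l:basic}
Let $A\subseteq\Omega$ be nonempty.
\begin{enumerate}
\item[(i)] If $v\in\R^A$ and $F(v+a,\cdot)\leqslant F(v+b,\cdot)$, then $a\leqslant b$.
\item[(ii)] The event $A$ is conditionable if and only if every $v\in\R^A$ satisfies $v\approx r$ for some constant $r$. In that case $F_A$ is unique, and $v\approx v'$ if and only if $F_A(v)=F_A(v')$.
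\item[(iii)] If $A$ is conditionable, then $F_A$ has no null state. A subset of $A$ is conditionable for $F_A$ if and only if it is conditionable for $F$, with the same conditional distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a>b$, monotonicity gives $v+a\approx v+b$. Then $r\mapsto F(v+r,w)$ is periodic and nondecreasing, hence constant, for every $w$. Each $v'\in\R^A$ lies between $v-r$ and $v+r$ for large $r$. So all states in $A$ are null, a contradiction.

(ii) Necessity is the definition. Conversely, (i) shows that $r$ is unique and nondecreasing in $v$. It is also cash additive and vanishes at $v=0$. This defines $F_A$ and proves the remaining claims.

(iii) By (ii), a change of coordinates in $A$ preserves $F_A$ exactly when it preserves $F$ for all values of the other coordinates. Both claims follow.
\end{proof}

\textit{Step 2: Three variables.}

\medskip
We use the following case of the theorems of \citet{Gorman} and \citet{Debreu}. Let $\Phi:\R^3\to\R$ be continuous and strictly increasing in each variable. Suppose that its ordering of $(x,y)$ does not depend on $z$, and that its ordering of $(y,z)$ does not depend on $x$. Then some sum $u_1(x)+u_2(y)+u_3(z)$ of continuous functions orders $\R^3$ as $\Phi$ does. The $u_i$ are unique up to a common positive factor and separate additive constants.

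\begin{lemma}\label{l:three}
Let $f,g,h,k:\R^2\to\R$ be monetary. If
\[
\Phi(x,y,z)=f(g(x,y),z)=h(x,k(y,z))
\]
depends on each of its variables, then $\Phi$ is a $\theta$-aggregator for some $\theta$.
\end{lemma}

\begin{proof}
There are nondecreasing $1$-Lipschitz functions $\alpha,\beta,\zeta,\xi$ such that
\begin{align*}
g(x,y)&=y-\alpha(y-x), & k(y,z)&=y+\beta(z-y),\\
f(r,z)&=z-\zeta(z-r), & h(x,r)&=x+\xi(r-x).
\end{align*}
None of the four is constant, and both $g$ and $k$ depend on $y$. With $s=y-x$ and $t=z-y$, the hypothesis becomes
\begin{equation}\label{q:star}
\zeta(t+\alpha(s))+\xi(s+\beta(t))=s+t.
\end{equation}
The lemma is unaffected by exchanging $x$ and $z$, and by replacing each of $\Phi,f,g,h,k$ with its dual, where the dual of $b$ is $v\mapsto-b(-v)$.

\smallskip
\emph{Case 1: $\alpha$ or $\beta$ is constant on a nondegenerate interval.} By the first symmetry, let it be $\alpha$. Let $J\neq\R$ be a maximal such interval. By the second symmetry, let $J$ have a left endpoint $s_0$. Adding a constant to $g$ and adjusting $f$, we may assume that $\alpha=0$ on $J$. For $s\in J$, \eqref{q:star} reads
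\[
\xi(s+\beta(t))-(s+\beta(t))=t-\zeta(t)-\beta(t).
\]
So $\xi(r)-r$ is constant on each interval $J+\beta(t)$. Since $J$ has an interior point and $\beta(\R)$ is an interval, $\xi(r)-r$ equals one constant $c$ on $J+\beta(\R)$. Hence $\zeta(t)=t-\beta(t)-c$ for all $t$, which means that $f=k+c$.

Take any $t$ with $\beta(t)>\inf\beta$. For $s$ slightly below $s_0$, we have $s+\beta(t)\in J+\beta(\R)$ and $\delta:=-\alpha(s)>0$. Then \eqref{q:star} gives $\beta(t)-\beta(t-\delta)=\delta$. Thus the left derivative of $\beta$ is $1$ throughout $\{\beta>\inf\beta\}$. This set is not $\R$, because $k$ depends on $y$. It is therefore a half-line $(t_0,\infty)$, and $k(y,z)=\beta(t_0)+\max(y,z-t_0)$.

Put $z'=z-t_0$. Up to a constant, $\Phi$ equals $\max(g(x,y),z')$, and it depends on $(y,z')$ only through $\max(y,z')$. For $y,r\leqslant z'$ it follows that
\[
\max(g(0,y),z')=\max(g(0,z'),r).
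\]
Letting $y,r\to-\infty$ gives $g(0,z')=\max(a,z')$, where $a=\lim_{y\to-\infty}g(0,y)$. Here $a$ is finite because $g$ depends on $x$. So $g(x,y)=\max(x+a,y)$, and $\Phi$ is a $(+\infty)$-aggregator.

\smallskip
\emph{Case 2: $\alpha$ and $\beta$ are strictly increasing.} We first show that $\zeta$ is strictly increasing. Otherwise, let $J\neq\R$ be a maximal nondegenerate interval on which it is constant, and let $\tau$ be an endpoint of $J$. The set $O=\alpha(\R)$ is an open interval. So for each $t\in J-O$ there is an $s$ with $t+\alpha(s)$ in the interior of $J$. By \eqref{q:star}, $\xi(s+\beta(\cdot))$ has slope $1$ near $t$, and hence so does $\beta$. Consequently $k$ and $\Phi$ are locally constant in $y$ wherever $z-y\in J-O$.

Given any $(x,y)$, take $z=g(x,y)+\tau$. Then $z-y=\tau-\alpha(y-x)\in J-O$. For $y'$ near $y$ we obtain $\zeta(z-g(x,y'))=\zeta(\tau)$, and therefore $z-g(x,y')\in J$. Since $\tau$ is an endpoint of $J$, the function $g(x,\cdot)$ has a local extremum at $y$. A Lipschitz function with a local extremum at every point is constant, but $g$ depends on $y$. This contradiction shows that $\zeta$ is strictly increasing. By symmetry, so is $\xi$.

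It follows that $\Phi$ is strictly increasing in $x$ and $z$. Suppose that $g(x,y)=g(x,y')$ for some $y<y'$. Since $\xi$ is injective, $k(y,z)=k(y',z)$ for all $z$. Then $\beta$ has slope $1$ everywhere and $k$ does not depend on $y$, a contradiction. Hence $\Phi$ is strictly increasing in $y$ as well. It orders $(x,y)$ by $g$ and $(y,z)$ by $k$, so the Gorman--Debreu theorem applies. Normalize $u_i(0)=0$.

By cash additivity, the functions $u_i(\cdot+c)$ represent the same ordering. Uniqueness gives $q(c)>0$ such that
\[
u_i(x+c)=q(c)u_i(x)+u_i(c)\qquad\text{for all }i,x,c.
\]
If $q\equiv1$, each $u_i$ is linear with positive slope. Otherwise, exchanging $x$ and $c$ gives $u_i=b_i(q-1)$ with $b_i\neq0$. Then $q$ is continuous and $q(x+c)=q(x)q(c)$. So $q(x)=e^{\theta x}$ with $\theta\neq0$ and $\theta b_i>0$. In both cases, $r=\Phi(x,y,z)-\Phi(0)$ solves $\sum_iu_i(r)=u_1(x)+u_2(y)+u_3(z)$. Solving for $r$ completes the proof.
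\end{proof}

\textit{Step 3: Overlapping events.}

\begin{lemma}\label{l:overlap}
Let $A$ and $B$ be overlapping conditionable events. Put $C_1=A\setminus B$, $C_2=A\cap B$, and $C_3=B\setminus A$. Then $A\cup B$ and each $C_i$ are conditionable, and $F_{A\cup B}$ is a $\theta$-aggregator of $F_{C_1},F_{C_2},F_{C_3}$ for some $\theta$.
\end{lemma}

\begin{proof}
Write $v=(v_1,v_2,v_3)\in\R^{A\cup B}$. Changing $(v_1,v_2)$ with $F_A$ fixed, or $(v_2,v_3)$ with $F_B$ fixed, leads to an equivalent vector. We connect all vectors, up to constants, through such compensated changes. A similar device underlies the transitivity argument of \citet{KZ}.

Write $v\simeq v'$ if $v\approx v'+c$ for some constant $c$. Since $F_B$ has no null state, we can choose $v^*$ so that
\[
F_B(v_2^*+y,\,v_3^*+z)=y+\beta(z-y)
\]
depends on $y$. Then $t-\beta(t)$ increases by some $\delta>0$ on some interval $[t_0,t_1]$. Put $e(\tau)=(v_1^*,v_2^*,v_3^*+\tau)$. A compensated change on $A$ gives
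\begin{equation}\label{q:move}
(v_1,v_2,v_3^*+z)\simeq e\big(z-F_A(v_1,v_2)+F_A(v_1^*,v_2^*)\big).
\end{equation}
A compensated change on $B$ turns any $v$ into $(v_1,v_2^*+c,v_3^*+c)$ for some $c$. So every $v$ satisfies $v\simeq e(\tau)$ for some $\tau$.

Call two numbers $\tau,\tau'$ equivalent if $e(\tau)\simeq e(\tau')$. The equivalence classes are closed. Indeed, let $e(\tau_n)\approx e(\tau)+c_n$ and $\tau_n\to\tau'$. Lemma \ref{l:basic}(i) gives $|c_n-c_m|\leqslant|\tau_n-\tau_m|$, so we can pass to the limit.

Fix $\tau$ and put $y(t)=\beta(\tau)-\beta(t)$. The vectors $(v_1^*,v_2^*+y(t),v_3^*+y(t)+t)$ arise from $e(\tau)$ by compensated changes on $B$. By \eqref{q:move}, $\tau$ is equivalent to
\[
\sigma(t)=y(t)+t-F_A(v_1^*,v_2^*+y(t))+F_A(v_1^*,v_2^*)
\]
for every $t$. The function $\sigma$ is continuous, $\sigma(\tau)=\tau$, and $\sigma(t_1)-\sigma(t_0)\geqslant\delta$ because $y(\cdot)$ is nonincreasing. The connected components of the classes therefore partition $\R$ into closed intervals of length at least $\delta$. Between any two of them lies a third. If there were two, a bounded set would contain infinitely many, which is impossible. So there is one class, and $v\simeq0$ for every $v$. By Lemma \ref{l:basic}(ii), $A\cup B$ is conditionable.

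By Lemma \ref{l:basic}(iii), we may now assume that $\Omega=A\cup B$. Define
\[
\Phi_v(x,y,z)=F(v_1+x,\,v_2+y,\,v_3+z).
\]
This function has both factorizations in Lemma \ref{l:three}, with $f(r,z)=F(r,r,v_3+z)$ and $h(x,r)=F(v_1+x,r,r)$. If $\Phi_v$ did not depend on $z$, neither would $f$. By monotonicity, $F(r,r,v_3')$ would not depend on $v_3'$ for any $r$, and the states in $C_3$ would be null. So $\Phi_v$ depends on $z$, and likewise on $x$, for every $v$.

For at least one $v$ it depends on $y$, since $C_2$ has no null state. That $\Phi_v$ is an aggregator by Lemma \ref{l:three}, so $\Phi_v(0,\cdot,0)$ is unbounded. Because $|\Phi_v-\Phi_{v'}|\leqslant\|v-v'\|$, every $\Phi_{v'}$ depends on $y$. Hence every $\Phi_v$ is a $\theta(v)$-aggregator. Setting $x=y$ shows that $f$ is also a $\theta(v)$-aggregator, so $\theta(v)$ depends only on $v_3$. In the same way it depends only on $v_1$. It is therefore a constant $\theta$.

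Suppose that $\theta\neq0$, and write $\Phi_v=(x+a_1(v))\oplus(y+a_2(v))\oplus(z+a_3(v))$. Then $a_2(v)$ is the limit of $\Phi_v(r,0,r)$, taken as $r\to-\infty$ if $\theta>0$ and as $r\to+\infty$ if $\theta<0$. By monotonicity, this limit does not depend on $v_1$ or $v_3$. Thus $a_2$ is a monetary function of $v_2$, and similarly for $a_1$ and $a_3$. We obtain $F(v)=a_1(v_1)\oplus a_2(v_2)\oplus a_3(v_3)$.

Suppose that $\theta=0$. Then $\Phi_v=F(v)+p_1x+p_2y+p_3z$, and the weights do not depend on $v$ because $\Phi_v-\Phi_{v'}$ is bounded. Hence
\[
F(v)=(p_1+p_2)F_A(v_1,v_2)+F(0,0,v_3)=F(v_1,0,0)+(p_2+p_3)F_B(v_2,v_3).
\]
So $F(v)-F(v_1,0,0)-F(0,0,v_3)$ depends on neither $v_1$ nor $v_3$, and it equals $F(0,v_2,0)$. This gives $F(v)=\sum_ip_ia_i(v_i)$ with each $a_i$ monetary.

In both cases, $C_i$ is conditionable with $F_{C_i}=a_i-a_i(0)$.
\end{proof}

\begin{lemma}\label{l:cluster}
Suppose that $F$ has a nontrivial conditionable event, and that every such event overlaps another one. Then $F$ is a $\theta$-aggregator for some $\theta$.
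\end{lemma}

\begin{proof}
Consider the conditionable events $D$ with $|D|\geqslant2$ for which $F_D$ is an aggregator. A smallest nontrivial conditionable event is one of them: It overlaps another, and Lemma \ref{l:overlap} splits it into two conditionable parts, which must be singletons. Let $D$ be a largest one, with parameter $\theta$, and suppose that $D\neq\Omega$.

Choose a conditionable $D'$ that overlaps $D$ and makes $E=D'\setminus D$ as small as possible. Apply Lemma \ref{l:overlap} to $D$ and $D'$. The resulting parameter is $\theta$, as one sees by evaluating $F_D$ on vectors that are constant on $D\cap D'$ and on $D\setminus D'$. So $F_{D\cup E}$ is a $\theta$-aggregator of $F_D$ and $F_E$. By the choice of $D$, we must have $|E|\geqslant2$. Then $E$ overlaps some conditionable $E'$.

Lemma \ref{l:overlap} also shows that $D''=(D\setminus D')\cup E$ is conditionable. It overlaps $D$, and $D''\setminus D=D'\cap D''=E$. Since $E'\not\subseteq E$, we may exchange $D'$ and $D''$ if necessary and assume that $E'\not\subseteq D'$. Then $E'$ overlaps $D'$, so $D'\cap E'$ and $D'\setminus E'$ are conditionable. Each contains a nonempty proper part of $E$, and at least one meets $D$. That one overlaps $D$, contrary to the choice of $D'$.
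\end{proof}

\textit{Step 4: The tree.}

\begin{proof}[Proof of Theorem \ref{t:tree}]
In any tree representation, every vertex $A$ is conditionable, and $M^A$ is the restriction of $F_A$ to vectors that are constant on each child. So the tree determines the $M^A$, and they have no null coordinates. By Lemma \ref{l:basic}(iii), a set of children is conditionable for $M^A$ if and only if its union is conditionable for $F$.

\emph{Existence.} Call a conditionable event \emph{strong} if it overlaps no conditionable event. Ordered by inclusion, the strong events form a tree with root $\Omega$ and singleton leaves. By Lemma \ref{l:basic}(iii), it is a tree representation, which we call the strong tree.

A conditionable event that is not strong is a union of children of the smallest strong event containing it. Now let $D$ be a conditionable union of at least two, but not all, children of a vertex $A$. It is not strong, so it overlaps a conditionable $D'$. Since $A$ and its children are strong, $D'$ is also a union of children of $A$. Lemma \ref{l:cluster} therefore applies to $M^A$ whenever $M^A$ has a nontrivial conditionable set, and then $A$ is a cluster. Conversely, every nonempty union of children of a cluster is conditionable. This proves condition (i) and the description of the conditionable events.

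If a cluster had a child $B$ that is a cluster of the same type, the union of a child of $B$ and a sibling of $B$ would be conditionable. It would overlap $B$, which is impossible. So the strong tree is reduced.

\emph{Uniqueness.} We use induction on $|\Omega|$, the case of one state being trivial. Let $B_1,\dots,B_n$ be the children of the root in the strong tree, and let $D_1,\dots,D_m$ be those in any reduced tree. No $D_j$ overlaps a $B_i$. Suppose that $D_j\subsetneq B_i$. Then $B_i$ is a union of at least two, but not all, of the $D$'s. By (i), the root of the second tree is a cluster. For $D_l$ outside $B_i$, the event $D_j\cup D_l$ is then conditionable and overlaps $B_i$, a contradiction. So each $D_j$ is a union of $B$'s.

By induction, the subtree at $D_j$ is the strong tree of $F_{D_j}$. Suppose that $D_j$ contains two or more $B$'s. Then $F$ is a $\theta$-aggregator of the $F_{B_i}$ for some $\theta$. The children of $D_j$ are unions of $B$'s, because the $B$'s are strong. So in the second tree both $\Omega$ and $D_j$ are clusters of type $\theta$, contrary to (ii). Hence the $D$'s are the $B$'s, and the trees coincide.
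\end{proof}

\begin{proof}[Proof of Corollary \ref{c:product}]
Let $D$ be a strong event with two points that differ in coordinate $i$. It overlaps no event $\{\omega_i=s\}$ and lies in none, so it contains one. For $j\neq i$, it therefore meets every event $\{\omega_j=t\}$, and by the same reasoning it contains them all. So $D=\Omega$, and the children of the root are singletons. The event $\{\omega_1=s\}$ is conditionable but is not a vertex. By Theorem \ref{t:tree}, the root is a cluster.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:array}]
Let $H(v)$ be the common value in \eqref{q:array} minus its value at $0$. Some change in the entry $v_{ij}$ changes $g_i$. By Lemma \ref{l:basic}(i) applied to $f-f(0)$, it changes $H$ for suitable constant values of the other rows. So $H$ has no null state. Row $i$ is conditionable with conditional distribution $g_i-g_i(0)$, and column $j$ with $f_j-f_j(0)$. By Corollary \ref{c:product}, $H$ is a $\theta$-aggregator. Conditional distributions are unique, so the $g_i$ and $f_j$ are $\theta$-aggregators. Arrays with constant rows or constant columns show the same for $f$ and $g$.
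\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

A point mass commutes with every distribution. Two distributions of the same finite type commute by Fubini's theorem. For an infinite type, one exchanges two suprema or two infima. It remains to prove necessity and the uniqueness of the type.

\medskip
\textit{Step 1: Cuts.}

\medskip
Let $F$ be monetary on $L(S)$, and fix $w,u\in L(S)$. For $a<b$, let $\lambda_{a,b}:\R\to[0,1]$ equal $0$ up to $a$, equal $1$ from $b$ on, and be affine in between. For a level $c$ and $\varepsilon>0$, define
\begin{align*}
f^-_{c,\varepsilon}(s,t)&=F\big(w+s+(t-s)\lambda_{c+\varepsilon,\,c+2\varepsilon}(u)\big),\\
f^+_{c,\varepsilon}(s,t)&=F\big(w+s+(t-s)\lambda_{c-2\varepsilon,\,c-\varepsilon}(u)\big).
\end{align*}
These are monetary functions of $(s,t)$, and for fixed $(s,t)$ they are monotone in $\varepsilon$. As $\varepsilon\downarrow0$, they converge to monetary functions $f_c^-$ and $f_c^+$. The convergence is uniform on bounded sets, because all the functions are $1$-Lipschitz. For $c<c'$ and $s\leqslant t$,
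\begin{equation}\label{q:order}
f^-_{c'}(s,t)\leqslant f^+_{c'}(s,t)\leqslant f^-_c(s,t)\leqslant f^+_c(s,t),
\end{equation}
and the inequalities are reversed for $s\geqslant t$. For fixed $(s,t)$, the open intervals between $f_c^-(s,t)$ and $f_c^+(s,t)$ are thus disjoint for distinct $c$. Considering rational $(s,t)$, we see that $f_c^-=f_c^+$ for all but countably many $c$.

Call such a level \emph{good} for $(w,u)$, and call $f=f_c^-=f_c^+$ a \emph{cut} of $F$. We regard $f$ as a monetary map on the two-point space $\{0,1\}$.

Call $v\in L(S)$ an \emph{$\varepsilon$-transition from $s$ to $t$} if it lies between $s$ and $t$, equals $s$ on $\{u\leqslant c-\varepsilon\}$, and equals $t$ on $\{u\geqslant c+\varepsilon\}$. Then $F(w+v)$ lies between $f^-_{c,\varepsilon}(s,t)$ and $f^+_{c,\varepsilon}(s,t)$. At a good level, therefore,
\begin{equation}\label{q:limit}
F(w+v)\to f(s,t)\quad\text{as }\varepsilon\downarrow0,
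\end{equation}
uniformly over all $\varepsilon$-transitions and over $(s,t)$ in bounded sets.

\begin{lemma}\label{l:cut}
If monetary maps $F$ and $G$ commute, then every cut of $F$ commutes with $G$.
\end{lemma}

\begin{proof}
Let $f$ be the cut given by $(w,u,c)$. Take $\psi_0,\psi_1\in L(T)$, and put $s=G(\psi_0)$ and $t=G(\psi_1)$. We must show that $G(f(\psi_0,\psi_1))=f(s,t)$.

Set $\psi_{1/2}=\min(\psi_0,\psi_1)$, and define $\psi_l$ for $l\in[0,1]$ by affine interpolation on $[0,\frac12]$ and on $[\frac12,1]$. Let
\[
\varphi_\varepsilon(x,y)=w(x)+\psi_{l(x)}(y),\qquad l(x)=\lambda_{c-\varepsilon,\,c+\varepsilon}(u(x)).
\]
This function belongs to $L(S\times T)$. For each $y$, $\varphi_\varepsilon(\cdot,y)-w$ is an $\varepsilon$-transition from $\psi_0(y)$ to $\psi_1(y)$. By \eqref{q:limit}, $F_x\varphi_\varepsilon$ converges to $f(\psi_0,\psi_1)$ uniformly in $y$. Hence $G_yF_x\varphi_\varepsilon\to G(f(\psi_0,\psi_1))$.

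Now let $v_\varepsilon(x)=G(\psi_{l(x)})$. It equals $s$ on $\{u\leqslant c-\varepsilon\}$ and $t$ on $\{u\geqslant c+\varepsilon\}$. Each $\psi_l$ lies below $\psi_0$ or below $\psi_1$, so $v_\varepsilon\leqslant\max(s,t)$. Thus $\max(v_\varepsilon,\min(s,t))$ is an $\varepsilon$-transition from $s$ to $t$ that dominates $v_\varepsilon$. By \eqref{q:limit},
\[
\limsup_{\varepsilon\downarrow0}F_xG_y\varphi_\varepsilon=\limsup_{\varepsilon\downarrow0}F(w+v_\varepsilon)\leqslant f(s,t).
\]
Commutation gives $G(f(\psi_0,\psi_1))\leqslant f(s,t)$. Repeating the argument with $\psi_{1/2}=\max(\psi_0,\psi_1)$ gives the reverse inequality.
\end{proof}

\textit{Step 2: From a two-variable identity to a type.}

\medskip
The argument for infinite $\theta$ below is the usual one for max-stable functionals; see \citet{KupperZapata}.

\begin{lemma}\label{l:type}
A regular distribution $G$ that commutes with a $\theta$-aggregator of two variables has type $\theta$.
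\end{lemma}

\begin{proof}
Suppose that $\theta=0$. Then $G(p\psi_0+(1-p)\psi_1)=pG(\psi_0)+(1-p)G(\psi_1)$ for some $p\in(0,1)$. Taking $\psi_1=0$ or $\psi_0=0$ shows that the right side equals $G(p\psi_0)+G((1-p)\psi_1)$. So $G$ is additive and monotone, hence linear. If $\psi_n\downarrow0$, Dini's theorem and regularity give $G(\psi_n)\to0$. By the Daniell--Stone theorem, $G$ is the integral with respect to a Borel probability measure.

For $\theta\neq0$, cash additivity absorbs the constants in the aggregator, so
\[
G(\psi_0\oplus\psi_1)=G(\psi_0)\oplus G(\psi_1).
\]
If $\theta$ is finite, put $\Lambda(W)=\exp\big(\theta G(\theta^{-1}\log W)\big)$ for $W\in L(T)$ with $\inf W>0$. This map is additive and nondecreasing, and it preserves constants. The rule $\Lambda(W)=\Lambda(W+c)-c$ extends it to a regular linear distribution on $L(T)$. By the first case it is an integral, so $G$ has type $\theta$.

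If $\theta=+\infty$, define
\begin{equation}\label{q:penalty}
I(y)=\sup\{v(y):v\in L(T),\ G(v)=0\}\in[0,\infty].
\end{equation}
Taking $v=\psi-G(\psi)$ shows that $G(\psi)\geqslant\sup(\psi-I)$. Conversely, let $c>\sup(\psi-I)$. For each $y$ there is a $v$ with $G(v)=0$ and $v>\psi-c$ near $y$. Finitely many such neighborhoods cover $\{y\in T:|y|\leqslant n\}$. Let $v_n$ be the maximum of $0$ and the corresponding functions, so that $G(v_n)=0$. The functions $\min(\psi-c,v_n)$ are uniformly bounded, agree with $\psi-c$ for $|y|\leqslant n$, and have nonpositive values under $G$. Regularity gives $G(\psi)\leqslant c$. Hence $G$ has type $+\infty$. For $\theta=-\infty$, apply this argument to $\psi\mapsto-G(-\psi)$.
\end{proof}

\textit{Step 3: Existence of a cut that depends on both variables.}

\begin{lemma}\label{l:point}
If no cut of a regular distribution $F$ depends on both variables, then $F$ is a point mass.
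\end{lemma}

\begin{proof}
Fix $u$. At a good level $c$ for $(w,u)$, the cut is either $F(w)+s$ or $F(w)+t$. Call $c$ \emph{high} in the first case and \emph{low} in the second. If $c$ is good for both $(w,u)$ and $(0,u)$, it has the same label for both, since the two cuts differ by at most $\|w\|$. For $w=0$, levels above $\sup u$ are high and levels below $\inf u$ are low. By \eqref{q:order}, there is a number $c^*$ such that good levels above $c^*$ are high and good levels below $c^*$ are low.

Let $\eta>0$, let $w\in L(S)$, and let $h\in L(S)$ vanish on $\{u\leqslant c^*+\eta\}$. Choose $c\in(c^*,c^*+\eta)$ that is good for both $(w,u)$ and $(0,u)$. For small $\varepsilon$, the function $h$ lies between the two functions $\pm\|h\|\lambda_{c,c+\varepsilon}(u)$. These are $\varepsilon$-transitions from $0$ to $\pm\|h\|$. Since $c$ is high, \eqref{q:limit} gives $F(w+h)=F(w)$. Using a low level, we obtain the same conclusion when $h$ vanishes on $\{u\geqslant c^*-\eta\}$.

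If $h$ vanishes on $\{|u-c^*|\leqslant\eta\}$, then $h\lambda_{c^*-\eta,c^*+\eta}(u)$ is of the first kind and the remainder of $h$ is of the second. So again $F(w+h)=F(w)$. Both $u-c^*$ and $|u-c^*|$ are uniform limits of such functions. Therefore
\[
F(w+u)=F(w)+c^*\quad\text{for all }w,\qquad\text{and}\qquad F(|u-c^*|)=0.
\]
The first identity gives $c^*=F(u)$ and shows that $F$ is additive. As in Lemma \ref{l:type}, $F$ is the integral with respect to a probability measure. By the second identity, every $u\in L(S)$ is almost surely constant. Applying this to the arctangent of each coordinate shows that the measure is a point mass.
\end{proof}

\textit{Step 4: Conclusion.}

\medskip
Let $F$ and $G$ be commuting regular distributions, neither a point mass. By Lemma \ref{l:point}, they have cuts $f$ and $g$ that depend on both variables. By Lemma \ref{l:cut}, $f$ commutes with $G$ and $g$ commutes with $F$. Applying that lemma to the pair $(G,f)$ shows that $g$ commutes with $f$. By Corollary \ref{c:array} with $m=n=2$, both are $\theta$-aggregators for one $\theta$. By Lemma \ref{l:type}, $F$ and $G$ have type $\theta$.

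Finally, let a regular $F$ have type $\theta$ and not be a point mass. Let $f$ be any cut of $F$ that depends on both variables. The distribution $F$ commutes with every $\theta$-aggregator of two variables, and hence so does $f$. By Corollary \ref{c:array}, $f$ is a $\theta$-aggregator. So $f$ determines $\theta$. \qed

\subsection{Proofs in Sections \ref{s:special} and \ref{s:app}}

\begin{proof}[Proof of Corollary \ref{c:convex}]
Sufficiency follows as in Theorem \ref{t:main}. We prove necessity.

For part 1, we first check cash additivity. For $Z\in\mathcal H$ and $p\in(0,1)$, convexity gives $\E[Z+c]\leqslant p\E[Z/p]+c$. The finite convex function $r\mapsto\E[rZ]$ is continuous, so $\E[Z+c]\leqslant\E[Z]+c$. Applying this to $Z+c$ and $-c$ gives equality.

Next we check regularity. Let $|\cdot|$ be the $\ell^1$ norm. If $\|v\|\leqslant K$, then
\[
\E[v(X)+p|X|]\leqslant(1-p)\E[v(X)]+p\E[v(X)+|X|]\leqslant\E[v(X)]+p(2K+\E|X|).
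\]
Let $u_n\to u$ uniformly on bounded sets, with $\|u_n\|,\|u\|\leqslant K$. For fixed $p$, we have $|u_n(x)-u(x)|\leqslant\varepsilon_n+p|x|$ with $\varepsilon_n\to0$. Hence $\limsup|F(u_n)-F(u)|\leqslant p(2K+\E|X|)$, and $p$ is arbitrary.

Theorem \ref{t:main} now gives a common type $\theta$. By Step 4, some cut of $F$ is a $\theta$-aggregator. It is a limit of convex functions, whereas an aggregator with $\theta<0$ is concave and not affine. So $\theta\geqslant0$.

For part 2, Theorem \ref{t:main} again gives a common type. If $0<|\theta|<\infty$, then $F(u)=F(ru)/r\to\int u\,d\mu$ as $r\downarrow0$. Equality in Jensen's inequality makes every $u$ almost surely constant, contrary to nondegeneracy. If $\theta=+\infty$, homogeneity forces the penalty \eqref{q:penalty} to take only the values $0$ and $\infty$. It is lower semicontinuous, so $\{I=0\}$ is closed. The case $\theta=-\infty$ is dual.
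\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sequence}]
The sequence is independent in a given order exactly when its joint distribution is the composition of the marginal distributions in that order. A permutation that preserves the clusters is a product of exchanges of neighbors with a common type. By Theorem \ref{t:main}, each exchange leaves the composition unchanged.

Conversely, suppose that the two compositions agree. Call $i<j$ inverted if $j$ precedes $i$ in the new order. Payoffs that depend only on $(x_i,x_j)$ show that the distributions of an inverted pair commute, so they have a common type. Any $l$ with $i<l<j$ is inverted with $i$ or with $j$. Since types are unique, $l$ has that type as well. Every inverted pair therefore lies in one cluster, and so $\pi$ maps each cluster onto itself.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:agg}]
Replace each function $P$ in \eqref{q:agg} by $v\mapsto\log P(e^{v})$, with the exponential taken coordinatewise. The new functions are monetary and satisfy \eqref{q:array}. By Corollary \ref{c:array}, they and their common value are $\theta$-aggregators for one $\theta$. Undoing the substitution gives the four forms. The converse holds because a $\theta$-aggregator can be computed block by block over any partition.
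\end{proof}

\end{document}
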